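\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\cC}{{\EuScript C}}
\newcommand{\cL}{{\EuScript L}}
\newcommand{\cM}{{\EuScript M}}
\newcommand{\sPre}{sPre}
\newcommand{\ra}{\rightarrow}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Sections and hypercover descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
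We give a short proof of the theorem of Dugger, Hollander and Isaksen
that the local model structures on simplicial presheaves are the
localizations at any dense collection of hypercovers.  An induction on
connectivity reduces the theorem to the statement that certain fibers
are nonempty, and this follows from cofibrant replacement.  The same
argument describes the fibrations and the fibrant objects, in both the
injective and the projective structure, over any small site.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The homotopy theory of sheaves, which grew out of \cite{BG,Jo,J1}, can
be approached from two sides.  One can specify the maps to be inverted,
namely those inducing isomorphisms on sheaves of homotopy groups.  Or
one can specify the objects that deserve to be called sheaves, by
imposing a gluing condition.  Jardine's model category \cite{J1} and
its projective version, due to Blander \cite{Bl}, take the first
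approach.  Dugger, Hollander and Isaksen \cite{DHI} found the gluing
condition that goes with it: descent for hypercovers.

Their proof rests on a theory of local lifting problems, developed in
\cite{DI} and \cite[Sections 3--5]{DHI}.  The purpose of this paper is
to prove their theorem without that theory.

\medskip

The idea is easiest to see on a topological space $X$.  Let $H$ be a
presheaf of Kan complexes which has contractible stalks and satisfies
descent for hypercovers, and let us ask why $H(X)$ is contractible.
A cellular approximation $U\ra H$ is already a hypercover of $X$.  It
comes with a map to $H$, so descent gives a point of $H(X)$.  Next,
the presheaf of paths between two points of $H(X)$ again has
contractible stalks and satisfies descent.  So it too has a global
section, and $H(X)$ is connected.  This conclusion in turn applies to
the presheaves of paths, so $H(X)$ is simply connected, and so on.
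All one ever has to prove is that something is nonempty.

To state the results, fix a small Grothendieck site $\cC$.  Let $\cM$
be the category of simplicial presheaves on $\cC$ with either its
injective or its projective model structure, and let $\cM_\cL$ be the
corresponding local model structure.  A class $S$ of hypercovers is
{\em dense\/} if every hypercover has a refinement in $S$.  The class
of all hypercovers is one example.

\begin{thm}
\label{th:loc}
If $S$ is a dense class of hypercovers, then the left Bousfield
localization $\cM/S$ exists and is equal to $\cM_\cL$.
\end{thm}

\begin{thm}
\label{th:fib}
Let $S$ be a dense class of hypercovers.  A map is a fibration in
$\cM_\cL$ if and only if
\begin{enumerate}[(1)]
\item it is a fibration in $\cM$, and
\item it satisfies descent for every member of $S$.
\end{enumerate}
In particular, the fibrant objects of $\cM_\cL$ are the fibrant
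objects of $\cM$ which satisfy descent for every member of $S$.
\end{thm}

Theorem~\ref{th:loc} is the main result \cite[Thm.~6.2]{DHI}, and
Theorem~\ref{th:fib} is \cite[Cor.~7.1, Thm.~7.8]{DHI}.  There $S$ is
assumed to contain a dense {\em set\/}; we will not need to assume
this.

The proof has three ingredients:
\begin{enumerate}[(i)]
\item If an objectwise fibration is a local weak equivalence, then so
is its pullback $H\ra X$ to any representable.  This is a chase in the
long exact homotopy sequence, and it is the only step which involves
covering sieves.
\item A cofibrant replacement of $H$ is a hypercover of $X$.  So if
$H\ra X$ satisfies descent, it has a section.
\item The section $X\ra H$ is itself a local weak equivalence between
objects satisfying descent over $X$.  Any connectivity bound valid for
all such maps applies to the section, and this improves the bound for
$H\ra X$ by one.
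\end{enumerate}
Like \cite{DHI}, we take as given the simplicial model categories
$\cM_\cL$ named in the statements.  Apart from that we use only
textbook facts about sheaves, simplicial sets and model categories.
No result of \cite{DHI} or \cite{DI} is used.

\medskip

Here is how this compares with earlier work.  In \cite{DHI}, local
weak equivalences are first converted into local lifting properties,
using \cite{DI}.  Each lifting problem against
$\partial\Delta^n\ra\Delta^n$ is then solved on a hypercover, which is
built degree by degree from matching and latching objects.  Passing to
the localization takes the existence theorem for Bousfield
localizations and a cardinality estimate, and the fibrations take a
further argument with generating acyclic cofibrations.  None of these
steps is needed here, because both theorems follow in a few lines from
Proposition~\ref{pr:key}.

To\"en and Vezzosi \cite[Section~3.4]{TV} construct the local model
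structure over a simplicial site by localizing at a particular set of
hypercovers.  Lurie \cite[Thm.~6.5.3.12]{Lu} characterizes the
hypercomplete objects of an $\infty$-topos by descent.  His
hypercoverings may have arbitrary objects as their terms, so that an
$\infty$-connective map is itself a constant hypercovering; one needs
a further argument to restrict to coproducts of representables, or to
a dense class.  Low \cite{Lo} computes the sections of a fibrant
replacement as a homotopy colimit over hypercovers, by way of hammock
localizations.  H\"ormann \cite{Ho} extends the lifting method of
\cite{DHI} to other left exact localizations.

Each of our ingredients has a precedent.  Statement (i) is a special
case of the stability of local acyclic fibrations under pullback
\cite[Section~7]{DI}.  The device of passing to the fiber over a
representable appears in \cite[Section~7]{DHI}, in an argument credited
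there to Blander.  Cofibrant replacement is used to produce hypercovers
in \cite[Section~3]{Ho}.  The shift in connectivity between a map and
its section, or its diagonal, is standard \cite[Section~6.5.1]{Lu},
and it underlies the treatment of hypercompletion by iterated
diagonals in \cite[Section~5.1]{ABFJ}.  What we contribute is the
observation that this shift, applied over all bases at once, replaces
the lifting theory and gives the whole theorem.

\subsection{Organization of the paper}\mbox{}\par
Section~\ref{se:mc} states the facts about model categories that we
assume.  Section~\ref{se:we} proves (i).  Section~\ref{se:hc} defines
hypercovers and descent, and records their formal properties.  The
induction is carried out in Section~\ref{se:sections}, and the two
theorems are deduced in Section~\ref{se:main}.

\subsection{Notation and terminology}\mbox{}\par
The letters $X$, $Y$ and $Z$ denote objects of $\cC$, and also the
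discrete simplicial presheaves which they represent.  A vertex $x$ of
$G(X)$ is thus the same as a map $x\colon X\ra G$.  Given $F\ra G$, we
write $F_x$ for the fiber of $F(X)\ra G(X)$ over $x$.

The homotopy groups of a simplicial set are those of its realization.
For $n\geq -1$, a simplicial set is \dfn{$n$-connected} if it is
nonempty and $\pi_k$ is trivial for $0\leq k\leq n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background on model structures}
\label{se:mc}

Simplicial presheaves carry two simplicial model structures whose weak
equivalences are defined objectwise.  In the \dfn{injective} structure
$\sPre(\cC)$ the cofibrations are the monomorphisms.  In the
\dfn{projective} structure $U\cC$ the fibrations are the objectwise
Kan fibrations, and the cofibrations are generated by the maps
$\partial\Delta^k\otimes Y\ra\Delta^k\otimes Y$.  Throughout the paper
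$\cM$ denotes either one.  In both cases the fibrations of $\cM$ are
objectwise fibrations, and projective-cofibrant objects are cofibrant
in $\cM$.

A map $f\colon F\ra G$ is a \dfn{local weak equivalence} if the
following maps become isomorphisms after sheafification: the map
$\pi_0F\ra\pi_0G$ of presheaves on $\cC$, and the maps
$\pi_k(F,z)\ra\pi_k(G,fz)$ of presheaves on $\cC\downarrow Y$, for all
$k\geq 1$, all $Y$, and all vertices $z$ of $F(Y)$.

There is a simplicial model structure $\cM_\cL$ which has the same
cofibrations and simplicial mapping spaces as $\cM$, and whose weak
equivalences are the local ones.  See \cite{J1} or \cite[Ch.~5]{J2}
for the injective case and \cite[Section~1]{Bl} for the projective
case.  Objectwise weak equivalences are local weak equivalences, so
every fibration of $\cM_\cL$ is a fibration of $\cM$.

For objects $A$ and $F$ over $B$, let $\Map_B(A,F)$ be the fiber of
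$\Map(A,F)\ra\Map(A,B)$ over the structure map of $A$.  The following
hold in any simplicial model category \cite[Sections~9.3, 9.7]{H}; the
first two are axiom SM7 and Ken Brown's lemma in the overcategory.
\begin{enumerate}
\item[(M1)] If $A$ is cofibrant, then $\Map_B(A,-)$ takes fibrations
to Kan fibrations.
\item[(M2)] On cofibrant objects $A$ over $B$ and fibrations $F\ra B$,
the functor $\Map_B(A,F)$ preserves weak equivalences in each
variable.
\item[(M3)] A map $g$ between cofibrant objects is a weak equivalence
if and only if $\Map(g,F)$ is a weak equivalence for every fibrant
$F$.
\end{enumerate}

Finally we recall the definition of localization \cite[Ch.~3]{H}.  For
a map $g$ in $\cM$, let $g'$ be any cofibrant approximation to $g$;
the choice does not affect what follows.  Given a class of maps $S$,
an object $F$ is \dfn{$S$-local} if it is fibrant in $\cM$ and
$\Map(g',F)$ is a weak equivalence for all $g$ in $S$.  A map $g$ is
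an \dfn{$S$-equivalence} if $\Map(g',F)$ is a weak equivalence for all
$S$-local $F$.  To say that $\cM/S$ exists is to say that the
cofibrations of $\cM$ and the $S$-equivalences are the cofibrations
and weak equivalences of a model structure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Local weak equivalences and fibers}
\label{se:we}

This section contains the one fact about the topology that we need.

A statement about sections over $Y$ holds \dfn{locally} if it holds
after restriction along every $Z\ra Y$ in some covering sieve.  By the
transitivity axiom, in proving such a statement we may pass to a
covering sieve any finite number of times.  A map of presheaves of
sets becomes an isomorphism after sheafification exactly when each
section of the target locally has a preimage, and any two sections
with the same image are locally equal \cite[Ch.~III]{MM}.

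Consider a map $H\ra X$ with representable target.  Since $X(Y)$ is
discrete, $H(Y)$ is the disjoint union of the fibers $H_u$ over the
maps $u\colon Y\ra X$.  So the definition says that $H\ra X$ is a local
weak equivalence if and only if, for every $u\colon Y\ra X$,
\begin{enumerate}
\item[(L1)] $H_u$ is locally nonempty, and
\item[(L2)] for each vertex $z$ of $H_u$ and each $k\geq 0$, every
element of $\pi_k(H_u,z)$ is locally trivial.
\end{enumerate}

\begin{lemma}
\label{le:fiber}
Let $E\ra G$ be an objectwise fibration and a local weak equivalence.
For every $x\colon X\ra G$, the projection $H=X\times_GE\ra X$ is a
local weak equivalence.
\end{lemma}

\begin{proof}
Given $u\colon Y\ra X$, put $y=xu$, so that $H_u=E_y$.  Locally the
component of $y$ is in the image of $\pi_0E$.  A Kan fibration maps
onto every component which its image meets, so (L1) holds.

For (L2), use the exact sequence of pointed sets
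\[
\pi_{k+1}E(Y)\ra\pi_{k+1}G(Y)\xrightarrow{\ \partial\ }
\pi_kE_y\ra\pi_kE(Y)\ra\pi_kG(Y),
\]
based at $z$ and $y$.  It is natural for restriction along maps $Z\ra
Y$.  Let $\alpha\in\pi_kE_y$.  The image of $\alpha$ in $\pi_kE$
becomes trivial in $\pi_kG$, so it is locally trivial.  Hence locally
$\alpha=\partial\beta$ for some $\beta$.  But $\beta$ locally comes
from $\pi_{k+1}E$, and then $\partial\beta$ is trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hypercovers and descent}
\label{se:hc}

We use the definitions of \cite{DHI}.  A map $F\ra G$ is a \dfn{local
fibration} if every horn-lifting problem for $F(Y)\ra G(Y)$ can be
solved locally, for every $Y$.  In particular, objectwise fibrations
are local fibrations.

\begin{defn}
A \dfn{hypercover} of $X$ is a map $U\ra X$ which is both a local
fibration and a local weak equivalence, and for which each $U_n$ is a
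coproduct $\coprod_aU^a_n$ of representables.  A class $S$ of
hypercovers is \dfn{dense} if for every hypercover $U\ra X$ there is
a member $V\ra X$ of $S$ and a map $V\ra U$ over $X$.
\end{defn}

From now on we fix a dense class $S$.

\begin{lemma}
\label{le:enough}
Let $H\ra X$ be an objectwise fibration and a local weak equivalence.
Then there is a member $V\ra X$ of $S$ and a map $V\ra H$ over $X$.
\end{lemma}

\begin{proof}
The small object argument in $U\cC$ gives an objectwise acyclic
fibration $U\ra H$, where $U$ is built from $\emptyset$ by attaching
cells $\Delta^k\otimes Y$ along $\partial\Delta^k\otimes Y$.  In each
simplicial degree, attaching such a cell adds disjoint copies of $Y$.
So each $U_n$ is a coproduct of representables.  The composite $U\ra
H\ra X$ is an objectwise fibration and a local weak equivalence, hence
a hypercover.  Now use that $S$ is dense.
\end{proof}

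For a hypercover $U\ra X$, let $\tU=\hocolim_nU_n$ be the
Bousfield--Kan homotopy colimit.  We need three of its standard
properties (\cite[Ch.~XII]{BK}, \cite[Ch.~18]{H}).  It is
projective-cofibrant, because each $U_n$ is; the natural map $\tU\ra
U$ is an objectwise weak equivalence; and
\[
\Map(\tU,F)\cong\holim_n\Map(U_n,F)
   =\holim_n{\textstyle\prod_a}F(U_n^a).
\]
In particular $\tU\ra X$ is a cofibrant approximation to $U\ra X$ in
$\cM$, and it is a local weak equivalence.

\begin{defn}
\label{de:descent}
An objectwise fibration $F\ra G$ \dfn{satisfies descent} for the
hypercover $U\ra X$ if, for every $x\colon X\ra G$, the map
\[ F_x=\Map_G(X,F)\ra\Map_G(\tU,F) \]
is a weak equivalence.  It is a \dfn{descent fibration} if it
satisfies descent for every member of $S$.
\end{defn}

For $G=*$ this is the usual descent condition on an objectwise-fibrant
presheaf $F$, namely that $F(X)\ra\holim_n\prod_aF(U^a_n)$ be a weak
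equivalence.

\begin{remark}
In \cite[Def.~7.2]{DHI} the relative condition is that
$F(X)\ra\holim_nW^n$ be a weak equivalence, where
$W^n=G(X)\times_{\Map(U_n,G)}\Map(U_n,F)$ and the homotopy limit is
taken after levelwise fibrant replacement.
Definition~\ref{de:descent} is the same condition read fiber by fiber.
Indeed, $W^\bullet$ maps by levelwise Kan fibrations to the constant
diagram $G(X)$, whose homotopy limit is weakly equivalent to $G(X)$
because $\Delta$ has contractible nerve.  Homotopy limits commute with
homotopy fibers, so the homotopy fiber of $\holim_nW^n$ over $x$ is
$\holim_n\Map_G(U_n,F)\cong\Map_G(\tU,F)$.  And $F(X)\ra\holim_nW^n$
is a weak equivalence if and only if it induces one on the homotopy
fibers over every vertex $x$ of $G(X)$.
\end{remark}

\begin{lemma}\mbox{}\par
\label{le:formal}
\begin{enumerate}[(i)]
\item Every fibration in $\cM_\cL$, and in particular every identity
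map, is a descent fibration.
\item A pullback of a descent fibration is a descent fibration.
\item Let $F\xrightarrow{i}E\xrightarrow{q}G\ra B$ be maps in which
$i$ is an objectwise weak equivalence and $q$ is an objectwise
fibration.  If $F\ra B$ and $G\ra B$ are descent fibrations, then so
is $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is (M2) in $\cM_\cL$, applied to the weak equivalence $\tU\ra
X$.  Part (ii) holds because
$\Map_{G'}(A,G'\times_GF)\cong\Map_G(A,F)$ for any $A$ over $G'$.

For (iii), first note that $E\ra B$ is a descent fibration, by (M2) in
$U\cC$ applied to $i$.  Given $U\ra X$ in $S$ and $x\colon X\ra G$,
consider the square
\[
\xymatrix{
\Map_B(X,E)\ar[r]^\sim\ar@{->>}[d] & \Map_B(\tU,E)\ar@{->>}[d]\\
\Map_B(X,G)\ar[r]^\sim & \Map_B(\tU,G).}
\]
The horizontal maps are weak equivalences by descent, and the vertical
maps are Kan fibrations by (M1).  So the map from the fiber over $x$
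to the fiber over its image is a weak equivalence.  This map is
$\Map_G(X,E)\ra\Map_G(\tU,E)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sections and connectivity}
\label{se:sections}

We now carry out the induction described in the introduction.  The
base $B$ must be allowed to vary, since the inductive step replaces it
by a representable.

\begin{prop}
\label{pr:key}
Let $F\ra B$ and $G\ra B$ be descent fibrations.  Then every local
weak equivalence $j\colon F\ra G$ over $B$ is an objectwise weak
equivalence.
\end{prop}

\begin{proof}
It is enough to prove the following for all $n\geq -1$:
\begin{enumerate}
\item[$(C_n)$] For every $B$, every $j$ as in the proposition, and
every $X$ in $\cC$, all the homotopy fibers of $j(X)\colon F(X)\ra
G(X)$ are $n$-connected.
\end{enumerate}
Given $j$, factor it as an objectwise weak equivalence $F\ra E$
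followed by an objectwise fibration $q\colon E\ra G$.  Then $q$ is a
local weak equivalence, and it is a descent fibration by
Lemma~\ref{le:formal}(iii).  The homotopy fibers of $j(X)$ are the Kan
complexes $E_x$, for $x\colon X\ra G$.  Fix $x$ and put
$H=X\times_GE$.  By Lemmas~\ref{le:fiber} and~\ref{le:formal}(ii), the
map $H\ra X$ is a local weak equivalence and a descent fibration.  Its
fiber over $\id_X$ is $E_x$.

Lemma~\ref{le:enough} gives a member $V\ra X$ of $S$ and a map $V\ra
H$ over $X$.  The composite $\tV\ra V\ra H\ra E$ is a vertex of
$\Map_G(\tV,E)$, and this space is weakly equivalent to $E_x$ by
descent.  So $E_x$ is nonempty, which proves $(C_{-1})$.

Now assume $(C_n)$.  Choose a vertex $z$ of $E_x$, or equivalently a
section $s\colon X\ra H$ of $H\ra X$.  By two-out-of-three, $s$ is a
local weak equivalence.  It is also a map over $X$ between the descent
fibrations $\id_X$ and $H\ra X$.  Therefore $(C_n)$ applies to $s$.

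The map $s(X)$ is the disjoint union of maps $\{u\}\ra H_u$, one for
each $u\colon X\ra X$, and the summand for $u=\id_X$ is $\{z\}\ra
E_x$.  So the homotopy fibers of $\{z\}\ra E_x$ are $n$-connected.
These are the spaces of paths from $z$ to the vertices of $E_x$.
Since they are all nonempty, $E_x$ is connected; since the loop space
at $z$ is $n$-connected, $E_x$ is $(n+1)$-connected.  This proves
$(C_{n+1})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fibrations and localizations}
\label{se:main}

Both theorems now follow formally.  We begin with the fibrations.

\begin{proof}[Proof of Theorem~\ref{th:fib}]
A fibration in $\cM_\cL$ is a fibration in $\cM$, and it satisfies
descent by Lemma~\ref{le:formal}(i).

Conversely, let $f\colon F\ra B$ be a fibration in $\cM$ which
satisfies descent for every member of $S$.  Factor it in $\cM_\cL$ as
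an acyclic cofibration $j\colon F\ra G$ followed by a fibration
$p\colon G\ra B$.  Both $f$ and $p$ are descent fibrations, so $j$ is
an objectwise weak equivalence by Proposition~\ref{pr:key}.  Thus $j$
is an acyclic cofibration in $\cM$, and there is a lifting in the
square
\[
\xymatrix{
F\ar@{=}[r]\ar[d]_j & F\ar[d]^f\\
G\ar[r]_p\ar@{.>}[ur] & B.}
\]
This exhibits $f$ as a retract of $p$, so $f$ is a fibration in
$\cM_\cL$.  Taking $B=*$ gives the statement about fibrant objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
The map $\tU\ra X$ is a cofibrant approximation to $U\ra X$.  So the
$S$-local objects are the fibrant objects of $\cM$ which satisfy
descent for every member of $S$.  By Theorem~\ref{th:fib} these are
the fibrant objects of $\cM_\cL$.  By (M3) in $\cM_\cL$, a map $g$ is
therefore an $S$-equivalence if and only if its cofibrant
approximation $g'$ is a local weak equivalence, that is, if and only
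if $g$ is one.  So $\cM_\cL$ is a model structure having the
cofibrations of $\cM$ and having the $S$-equivalences as its weak
equivalences.  By definition, it is $\cM/S$.
\end{proof}

We also recover the presentation by generators and relations, in the
sense of \cite{D}, which is given in \cite[Thm.~1.2]{DHI}.

\begin{cor}
The identity functor is a left Quillen equivalence from the
localization of $U\cC$ at the maps $\hocolim_nU_n\ra X$, for $U\ra X$
in $S$, to Jardine's model category $\sPre(\cC)_\cL$.
\end{cor}

\begin{proof}
These maps have the same local objects as $S$, so the localization is
$U\cC_\cL$.  It has the same weak equivalences as $\sPre(\cC)_\cL$,
and its cofibrations are monomorphisms.
\end{proof}

\subsection{Sets of hypercovers}\mbox{}\par
The proofs of the theorems are complete, and they did not require $S$
to be a set.  It is sometimes useful to know that $S$ can be replaced
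by one, as shown in \cite[Prop.~6.6]{DHI}.  For completeness we
include the usual closure argument.

\begin{prop}
Every dense class of hypercovers contains a dense set.
\end{prop}

\begin{proof}
Let $\kappa$ be an infinite cardinal which is at least the number of
morphisms of $\cC$, and let $U\ra X$ be a hypercover.  Call a
subobject $A\subseteq U$ {\em small\/} if each $A_n$ is a union of at
most $\kappa$ of the summands $U_n^a$.  A small subobject has at most
$\kappa$ simplices in all.  Any set of at most $\kappa$ simplices of
$U$ lies in a small subobject, because each simplicial operator
carries a summand into a single summand.

Given a small $A$, consider the following problems: to find a vertex
over a map $u\colon Y\ra X$, to make an element of $\pi_k(A_u,z)$
trivial, and to fill a horn in $A(Y)$.  There are at most $\kappa$ of
them.  Each can be solved locally in $U$, using finitely many
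simplices for each member of a covering sieve.  So they can all be
solved locally in some small $A'\supseteq A$.

Let $V$ be the union of
$\emptyset\subseteq\emptyset'\subseteq\emptyset''\subseteq\cdots$.  It
is small, and each problem for $V$ comes from a finite stage.  So
$V\ra X$ is a local fibration satisfying (L1) and (L2); that is, it is
a hypercover refining $U$.  Up to isomorphism there is only a set of
hypercovers with at most $\kappa$ simplices.  Choosing for each of
them a refinement in the given class yields a dense set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
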